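\documentclass[11pt]{article}
\usepackage{a4wide,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\eins}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{$\beta$-admissibility for hypercontractive semigroups\\ by Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jacob, Partington, Pott and Wynn showed that, for $\beta>0$, a resolvent bound characterises the $\beta$-admissible observation operators for the adjoint of a $\gamma$-hypercontraction, $\gamma>1$, and for semigroups with such a cogenerator. We derive their theorem from one integral identity and Bessel's inequality. The proof needs no model theorem and no results on Hankel operators or Besov spaces. It applies to arbitrary Hilbert output spaces and gives an explicit constant.
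\end{abstract}

{\bf 2020 Subject Classification:} 30H20, 47A20, 47D06, 93B28

\section{Introduction}

Let $A$ generate a contraction semigroup $(S(t))_{t\ge0}$ on a Hilbert space $\HH$, let $\YY$ be a second Hilbert space, and let $C:D(A)\to\YY$ be bounded for the graph norm. The system
\[
\dot x(t)=Ax(t),\qquad y(t)=Cx(t),\qquad x(0)=x_0\in D(A),
\]
has output $y(t)=CS(t)x_0$. For $\beta>-1$, one calls $C$ {\em $\beta$-admissible} if there is a constant $M$ with
\begin{equation}\label{eq:admc}
\int_0^\infty t^\beta\|CS(t)x\|^2\,dt\le M\|x\|^2\qquad(x\in D(A)).
\end{equation}
Taking a Laplace transform, one finds that $\beta$-admissibility forces
\begin{equation}\label{eq:resc}
\sup_{\re\lambda>0}\,(\re\lambda)^{\frac{1+\beta}2}\,\|C(\lambda-A)^{-(1+\beta)}\|<\infty .
\end{equation}
The {\em weighted Weiss conjecture} asserts the converse. In discrete time the data are a contraction $T$ on $\HH$ and an operator $F\in\LL(\HH,\YY)$. The two conditions then become
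\begin{equation}\label{eq:admd}
\sum_{n=0}^\infty(1+n)^\beta\|FT^nx\|^2\le M\|x\|^2\qquad(x\in\HH)
\end{equation}
and, with $\DD$ the open unit disc,
\begin{equation}\label{eq:resd}
\sup_{z\in\DD}\,(1-|z|^2)^{\frac{1+\beta}2}\,\|F(I-\bar zT)^{-(1+\beta)}\|<\infty .
\end{equation}

The case $\beta=0$ goes back to Weiss \cite{we91}. There the answer is positive for contractions when $\dim\YY<\infty$ \cite{jp01,harper}, and negative when $\YY$ is unrestricted \cite{jpp02}. Weights were introduced by Haak and Le Merdy \cite{hlm}, who treated analytic semigroups. For scalar outputs, Wynn proved the conjecture for normal contractions and $0<\beta<1$ \cite{wynn10}. He disproved it for normal operators when $-1<\beta<0$, and for the unilateral shift when $0<\beta<1$ \cite{wynn09,wynn2}. Jacob, Rydhe and Wynn \cite{jrw} obtained a positive answer for the shifts on scalar weighted Bergman spaces.

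Our subject is the theorem of Jacob, Partington, Pott and Wynn \cite[Theorems 3.3 and 4.4]{jppw}: {\em the conjecture holds for all $\beta>0$ and all $\YY$ if $T^*$ is a $\gamma$-hypercontraction for some $\gamma>1$}. In continuous time, $T$ stands for the cogenerator. Their proof, the only one we know of, first uses the model theorem of \cite{agler,aem} to pass to a vector-valued Bergman shift. It then translates both conditions into statements about little Hankel operators and applies a vector-valued extension of the reproducing kernel thesis of \cite{jrw}. Finally it uses the Besov space description of generalized Hankel matrices \cite{peller} to transpose the symbol and to exchange the weights.

The proof below works with $T$ itself. If $\|T\|<1$, hypercontractivity provides a defect operator $D$, and orthogonality of the monomials gives
\[
FT^nx=\int_\DD z^n\;\big[F(I-\bar zT)^{-(1+\beta)}\big]\;\big[(I-\bar zT)^{-\gamma}D\big]\;\big[D(I-zT^*)^{-\gamma}x\big]\,d\mu(z)
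\]
for a suitable radial measure $\mu$. The first bracket is controlled by \eqref{eq:resd}, the second by the Cauchy--Schwarz inequality, and the third has Bergman norm $\|x\|$. Bessel's inequality then yields \eqref{eq:admd}.

The ingredients have precedents. The defect identity \eqref{eq:defect} and the isometry $x\mapsto D(I-zT^*)^{-\gamma}x$ are the starting point of the models of Agler \cite{agler} and of Ambrozie, Engli\v s and M\"uller \cite{aem}. Integrating against a higher weight and estimating pointwise is the classical way to bound a little Hankel operator with a Bloch-type symbol; see \cite{janson,zhu}, and \cite{ac} for operator symbols. The replacement of $T$ by $rT$ is taken from \cite{jppw}, and the passage to continuous time is due to Wynn \cite{wynn2}. What we add is the observation that the relevant symbol is the product of the first two brackets above. Its pointwise bound is therefore immediate, and the reductions to shifts and Hankel operators can be dropped.

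Section 2 records the defect identity, and Section 3 proves the discrete-time theorem. Section 4 deduces the continuous-time theorem, with a proof of the transfer included.

\section{$\gamma$-hypercontractions}

For $s>0$ define $c_n(s)$ by
\[
(1-w)^{-s}=\sum_{n=0}^\infty c_n(s)w^n,\qquad\text{so that}\qquad c_n(s)=\frac{\Gamma(n+s)}{n!\,\Gamma(s)}\asymp(1+n)^{s-1}.
\]
Real powers of $I-X$, where $\|X\|<1$, are given by the binomial series and obey the law of exponents. For $T\in\LL(\HH)$ let $M_T$ be the map $X\mapsto T^*XT$ on $\LL(\HH)$.

\begin{definition}[\cite{agler,aem,jppw}]
Let $\gamma\ge1$. A contraction $T$ is a {\em $\gamma$-hypercontraction} if $(\eins-M_{rT})^\gamma(I)\ge0$ whenever $0<r<1$.
\end{definition}

\begin{lemma}\label{lem:defect}
Let $T^*$ be a $\gamma$-hypercontraction, and let $R=rT$ with $0<r<1$. Then there is a positive operator $D\in\LL(\HH)$ such that, with convergence in norm,
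\begin{equation}\label{eq:defect}
\sum_{m=0}^\infty c_m(\gamma)\,R^mD^2R^{*m}=I .
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be the positive square root of $(\eins-M_{R^*})^\gamma(I)$. Since $\|M_{R^*}\|<1$, the left side of \eqref{eq:defect} is $(\eins-M_{R^*})^{-\gamma}(D^2)=I$.
\end{proof}

\section{Discrete-time $\beta$-admissibility}

From now on $p=1+\beta$. For $s>1$ put $d\mu_s(z)=\frac{s-1}{\pi}(1-|z|^2)^{s-2}\,dx\,dy$ on $\DD$. Polar coordinates and the beta integral give
\begin{equation}\label{eq:orth}
\int_\DD z^n\bar z^{\,m}\,d\mu_s(z)=\frac{\delta_{nm}}{c_n(s)} .
\end{equation}
Also, if $T$ is a contraction and $F$ is bounded, the Cauchy--Schwarz inequality applied to the binomial series gives
\begin{equation}\label{eq:cs}
\|F(I-zT)^{-s}x\|^2\le(1-|z|^2)^{-s}\sum_{n=0}^\infty c_n(s)\|FT^nx\|^2\qquad(z\in\DD).
\end{equation}

\begin{theorem}\label{thm:disc}
Suppose that $\beta>0$, that $\gamma>1$, and that $T^*$ is a $\gamma$-hypercontraction on $\HH$. For $F\in\LL(\HH,\YY)$ the following are equivalent.
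\begin{enumerate}
\item $F$ is $\beta$-admissible for $T$, that is, \eqref{eq:admd} holds for some $M$.
\item The supremum $K$ in \eqref{eq:resd} is finite.
\end{enumerate}
In this case
\begin{equation}\label{eq:main}
\sum_{n=0}^\infty c_n(p)\|FT^nx\|^2\le\frac{(\beta+\gamma)^2}{\beta(\gamma-1)}\,K^2\|x\|^2\qquad(x\in\HH).
\end{equation}
\end{theorem}

\begin{proof}
Since $c_n(p)\asymp(1+n)^\beta$, the implication (1)$\Rightarrow$(2) follows from \eqref{eq:cs}, and it remains to deduce \eqref{eq:main} from (2). Fix $x\in\HH$ and $0<r<1$, and take $R=rT$ and $D$ as in Lemma~\ref{lem:defect}. Put
\[
u(z)=D(I-zR^*)^{-\gamma}x=\sum_{m=0}^\infty c_m(\gamma)z^mDR^{*m}x,
\qquad
\Phi(z)=F(I-\bar zR)^{-p-\gamma}D .
\]
As $\|R\|<1$, the series for $u$ and $\Phi$ converge absolutely and uniformly on $\overline\DD$. By \eqref{eq:orth} and \eqref{eq:defect},
\begin{equation}\label{eq:u}
\int_\DD\|u\|^2\,d\mu_\gamma=\sum_{m=0}^\infty c_m(\gamma)\|DR^{*m}x\|^2=\|x\|^2 .
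\end{equation}
The second equality holds for every $x$. Hence \eqref{eq:cs}, applied to the pair $D,R^*$, bounds the norm of $D(I-zR^*)^{-\gamma}$, and so of its adjoint, by $(1-|z|^2)^{-\gamma/2}$. Using (2) at the point $rz$, we get
\begin{equation}\label{eq:phi}
\|\Phi(z)\|\le\|F(I-\bar zR)^{-p}\|\,\|(I-\bar zR)^{-\gamma}D\|\le K(1-|z|^2)^{-\frac{p+\gamma}2}.
\end{equation}

Next, \eqref{eq:orth} gives $\int_\DD z^k\Phi(z)\,d\mu_{p+\gamma}=FR^kD$ for all $k\ge0$. Therefore, by \eqref{eq:defect},
\begin{equation}\label{eq:key}
FR^nx=\sum_{m=0}^\infty c_m(\gamma)FR^{n+m}D^2R^{*m}x=\int_\DD z^n\,\Phi(z)u(z)\,d\mu_{p+\gamma}=\int_\DD z^n\,h(z)\,d\mu_p,
\end{equation}
where $h(z)=\frac{\beta+\gamma}{\beta}(1-|z|^2)^\gamma\,\Phi(z)u(z)$.

The functions $c_n(p)^{1/2}\bar z^{\,n}$ are orthonormal in $L^2(\mu_p)$. Bessel's inequality for the $\YY$-valued function $h$, followed by \eqref{eq:phi} and \eqref{eq:u}, gives
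\begin{align*}
\sum_{n=0}^\infty c_n(p)\|FR^nx\|^2\le\int_\DD\|h\|^2\,d\mu_p
&\le\frac{(\beta+\gamma)^2}{\beta^2}K^2\int_\DD\|u(z)\|^2(1-|z|^2)^{\gamma-p}\,d\mu_p\\
&=\frac{(\beta+\gamma)^2}{\beta(\gamma-1)}K^2\|x\|^2,
\end{align*}
because $(1-|z|^2)^{\gamma-p}d\mu_p=\frac{\beta}{\gamma-1}\,d\mu_\gamma$. Letting $r\uparrow1$, we obtain \eqref{eq:main} by monotone convergence.
\end{proof}

\begin{remark}
The hypotheses $\beta>0$ and $\gamma>1$ are exactly what makes $\mu_p$ and $\mu_\gamma$ probability measures on $\DD$. A normal contraction is a $\gamma$-hypercontraction for every $\gamma\ge 1$. For such $T$ we may take $\gamma=\beta+2$, and the factor in front of $K^2$ in \eqref{eq:main} becomes $4(1+1/\beta)$.
\end{remark}

\section{Continuous-time $\beta$-admissibility}

Let $A$, $(S(t))_{t\ge0}$ and $C$ be as in the introduction. The cogenerator $T=(I+A)(I-A)^{-1}$ is a contraction. Some authors use $-T$ instead, which does not affect hypercontractivity. The fractional powers of the resolvent are
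\begin{equation}\label{eq:frac}
(\lambda-A)^{-s}x=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\lambda t}S(t)x\,dt\qquad(s>0,\ \re\lambda>0),
\end{equation}
and they obey the law of exponents. In particular, $C(\lambda-A)^{-p}$ is bounded when $p>1$. For $x\in D(A)$ the orbit $S(\cdot)x$ is bounded and continuous in the graph norm, so
\begin{equation}\label{eq:lap}
\Gamma(p)\,C(\lambda-A)^{-p}x=\int_0^\infty e^{-\lambda t}\,CS(t)x\;t^\beta dt .
\end{equation}

Throughout this section $\lambda=\frac{1-z}{1+z}$, which runs through the right half-plane as $z$ runs through $\DD$. Let $\ell_n(t)=(-1)^ne^{-t}L_n^{(\beta)}(2t)$, where $L_n^{(\beta)}$ are the Laguerre polynomials. Their orthogonality relation and generating function \cite[\S5.1]{szego} read
\begin{equation}\label{eq:lag}
\int_0^\infty\ell_n(t)\ell_m(t)\,t^\beta dt=2^{-p}\Gamma(p)c_n(p)\delta_{nm},
\qquad
\sum_{n=0}^\infty\ell_n(t)z^n=(1+z)^{-p}e^{-\lambda t}.
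\end{equation}
By the first formula, the series in the second also converges in $L^2(t^\beta dt)$.

The next proposition is a version, with exact constants, of Wynn's transfer principle \cite{wynn2}; see also \cite[Proposition 4.3]{jppw}.

\begin{proposition}\label{prop:transfer}
Let $\beta>0$ and $F=C(I-A)^{-p}$.
\begin{enumerate}
\item The suprema in \eqref{eq:resc} and \eqref{eq:resd} are equal.
\item If $x\in D(A)$ and $\sum_nc_n(p)\|FT^nx\|^2<\infty$, then
\[
\int_0^\infty t^\beta\|CS(t)x\|^2\,dt=2^p\,\Gamma(p)\sum_{n=0}^\infty c_n(p)\|FT^nx\|^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1. With $J=(I-A)^{-1}$ we have $T=2J-I$, so $I-zT=(1+z)\big(I-(1-\lambda)J\big)$. For $z$ near $0$, expanding $e^{-\lambda t}=e^{-t}e^{(1-\lambda)t}$ in powers of $1-\lambda$ in \eqref{eq:frac} gives
\[
(\lambda-A)^{-p}=(I-A)^{-p}\big(I-(1-\lambda)J\big)^{-p}=(1+z)^p(I-A)^{-p}(I-zT)^{-p}.
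\]
The outer terms are analytic in $z$, so they agree on all of $\DD$. Thus
\begin{equation}\label{eq:cayley}
F(I-zT)^{-p}=(1+z)^{-p}\,C(\lambda-A)^{-p}\qquad(z\in\DD),
\end{equation}
and the claim follows from $1-|z|^2=|1+z|^2\re\lambda$.

2. By \eqref{eq:lag}, the orthogonal series $g=2^p\sum_n\ell_n\,FT^nx$ converges in $L^2(t^\beta dt;\YY)$, and $\|g\|^2$ is the right side of the asserted equality. By \eqref{eq:lag} and \eqref{eq:cayley},
\[
\int_0^\infty e^{-\lambda t}g(t)\,t^\beta dt=(1+z)^p\,\Gamma(p)\sum_{n=0}^\infty c_n(p)z^nFT^nx=\Gamma(p)\,C(\lambda-A)^{-p}x .
\]
Comparison with \eqref{eq:lap} and uniqueness of the Laplace transform show that $g(t)=CS(t)x$ almost everywhere.
\end{proof}

\begin{theorem}\label{thm:cont}
Suppose that $\beta>0$, that $\gamma>1$, and that the cogenerator $T$ of the contraction semigroup $(S(t))_{t\ge0}$ has a $\gamma$-hypercontractive adjoint. For $C\in\LL(D(A),\YY)$ the following are equivalent.
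\begin{enumerate}
\item $C$ is $\beta$-admissible for $(S(t))_{t\ge0}$.
\item The supremum $K$ in \eqref{eq:resc} is finite.
\end{enumerate}
The least constant $M$ in \eqref{eq:admc} satisfies
\[
K^2\le\frac{M}{2^p\,\Gamma(p)}\le\frac{(\beta+\gamma)^2}{\beta(\gamma-1)}\,K^2 .
\]
\end{theorem}

\begin{proof}
Assume (1). The Cauchy--Schwarz inequality in \eqref{eq:lap} gives
\[
\Gamma(p)\,(2\re\lambda)^p\,\|C(\lambda-A)^{-p}x\|^2\le M\|x\|^2
\]
for $x\in D(A)$, and by density for all $x$. This proves (2) and the lower bound.

Assume (2). By part 1 of Proposition~\ref{prop:transfer} and Theorem~\ref{thm:disc}, the operator $F=C(I-A)^{-p}$ satisfies \eqref{eq:main}. Part 2 of the proposition now gives (1) and the upper bound.
\end{proof}

\begin{remark}
The results for control operators follow by duality, as in \cite{jppw}. Let $-1<\beta<0$ and let $T$ be a $\gamma$-hypercontraction with $\gamma>1$. An operator $E\in\LL(\UU,\HH)$ is a $\beta$-admissible control operator for $T$ precisely when $E^*$ is a $(-\beta)$-admissible observation operator for $T^*$. By Theorem~\ref{thm:disc}, this is equivalent to
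\[
\sup_{z\in\DD}\,(1-|z|^2)^{\frac{1-\beta}2}\|(I-\bar zT)^{-(1-\beta)}E\|<\infty .
\]
Likewise, for a semigroup with cogenerator $T$, Theorem~\ref{thm:cont} characterises the $\beta$-admissible control operators $B$ by
\[
\sup_{\re\lambda>0}\,(\re\lambda)^{\frac{1-\beta}2}\|(\lambda-A)^{-(1-\beta)}B\|<\infty .
\]
Theorems 3.4 and 4.6 of the arXiv version of \cite{jppw} print $1+\beta$ in place of $1-\beta$. The sign matters: on $\ell^2$, the operators $T=\diag(1-2^{-k})$ and $E=\diag(2^{-k/2})$ satisfy the discrete condition with $1+\beta$, but violate the one with $1-\beta$ along $z=1-2^{-k}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{agler} J.~Agler, Hypercontractions and subnormality, {\em J. Operator Theory} 13 (1985), 203--217.

\bibitem{ac} A.~Aleman and O.~Constantin, Hankel operators on Bergman spaces and similarity to contractions, {\em Int. Math. Res. Not.} 2004, no.~35, 1785--1801.

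\bibitem{aem} C.-G.~Ambrozie, M.~Engli\v s and V.~M\"uller, Operator tuples and analytic models over general domains in $\CC^n$, {\em J. Operator Theory} 47 (2002), 287--302.

\bibitem{hlm} B.~Haak and C.~Le Merdy, $\alpha$-admissibility of observation and control operators, {\em Houston J. Math.} 31 (2005), 1153--1167.

\bibitem{harper} Z.~Harper, Applications of the discrete Weiss conjecture in operator theory, {\em Integral Equations Operator Theory} 54 (2006), 69--88.

\bibitem{jp01} B.~Jacob and J.~R.~Partington, The Weiss conjecture on admissibility of observation operators for contraction semigroups, {\em Integral Equations Operator Theory} 40 (2001), 231--243.

\bibitem{jpp02} B.~Jacob, J.~R.~Partington and S.~Pott, Admissible and weakly admissible observation operators for the right shift semigroup, {\em Proc. Edinb. Math. Soc.} 45 (2002), 353--362.

\bibitem{jppw} B.~Jacob, J.~R.~Partington, S.~Pott and A.~Wynn, $\beta$-admissibility of observation and control operators for hypercontractive semigroups, arXiv:1512.08886 (2015). Published as: $\beta$-admissibility of observation operators for hypercontractive semigroups, {\em J. Evol. Equ.} 18 (2018), 153--170. Statement numbers and the description of the proof refer to the arXiv version.

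\bibitem{jrw} B.~Jacob, E.~Rydhe and A.~Wynn, The weighted Weiss conjecture and reproducing kernel theses for generalized Hankel operators, {\em J. Evol. Equ.} 14 (2014), 85--120.

\bibitem{janson} S.~Janson, Hankel operators between weighted Bergman spaces, {\em Ark. Mat.} 26 (1988), 205--219.

\bibitem{peller} V.~V.~Peller, {\em Hankel Operators and Their Applications}, Springer, New York, 2003.

\bibitem{szego} G.~Szeg\H o, {\em Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\bibitem{we91} G.~Weiss, Two conjectures on the admissibility of control operators, in {\em Estimation and Control of Distributed Parameter Systems}, Birkh\"auser, Basel, 1991, 367--378.

\bibitem{wynn09} A.~Wynn, Counterexamples to the discrete and continuous weighted Weiss conjectures, {\em SIAM J. Control Optim.} 48 (2009), 2620--2635.

\bibitem{wynn2} A.~Wynn, $\alpha$-admissibility of the right-shift semigroup on $L^2(\mathbb R_+)$, {\em Systems Control Lett.} 58 (2009), 677--681.

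\bibitem{wynn10} A.~Wynn, $\alpha$-admissibility of observation operators in discrete and continuous time, {\em Complex Anal. Oper. Theory} 4 (2010), 109--131.

\bibitem{zhu} K.~Zhu, {\em Operator Theory in Function Spaces}, 2nd ed., Amer. Math. Soc., Providence, 2007.

\end{thebibliography}

\end{document}
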